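\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title{Second Derivative Estimates for Axially and Doubly Symmetric\\ $p$-Harmonic Functions with $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
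\maketitle

\begin{abstract}
Let $1<p<2$, write $\R^{n}=\R^{k}\times\R^{l}$ with $k\geq1$ and $l\geq2$, and let $u(x,y)$ be a $p$-harmonic function which depends only on $(x,|y|)$ if $k=1$, and only on $(|x|,|y|)$ if $k\geq2$. We prove that $u$ is of class $C^{2,\gamma}$ for some $\gamma=\gamma(n,p)>0$, with a uniform interior estimate, and that $\D^{2}u$ vanishes on the critical set. This establishes the conjectured $C^{2}$ regularity of singular $p$-harmonic functions in these symmetry classes, in every dimension and on the whole range $1<p<2$. We do not settle the conjecture for solutions without symmetry.

Entire symmetric solutions whose growth is at most slightly faster than quadratic are affine. For $k=l\geq10$, the exponent $\gamma$ cannot exceed $20/n$, so the margin above $C^{2}$ disappears as the dimension grows.
\end{abstract}

\section{Introduction}

\subsection{The problem}

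A function $u\in W^{1,p}_{\mathrm{loc}}$ is $p$-harmonic if it is a weak solution of
\[
\operatorname{div}\bigl(|\nabla u|^{p-2}\nabla u\bigr)=0.
\]
Such a function has a H\"older continuous gradient and is smooth where $\nabla u\neq0$ \cite{DiBenedetto,Lewis,Tolksdorf}. What happens at critical points depends on $p$. In the plane, Iwaniec and Manfredi \cite{IM} found the optimal order of smoothness,
\begin{equation}\label{eq:planar}
s(p)=\frac16\left(7+\frac1{p-1}+\sqrt{1+\frac{14}{p-1}+\frac1{(p-1)^{2}}}\right).
\end{equation}
This number is smaller than $2$ for $p>2$ and larger than $2$ for $p<2$.

It is natural to ask whether $p$-harmonic functions with $1<p<2$ are of class $C^{2}$ in every dimension. A positive answer is part of a conjecture of Balci, Diening, and Weimar \cite{BDW}. The planar proof linearises the equation by the hodograph transformation, which is not available for $n\geq3$. We know of no published proof or counterexample in those dimensions.

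We give a positive answer, for every $1<p<2$ and every $n\geq3$, for solutions with axial or double rotational symmetry. The question for arbitrary solutions is not resolved here (see Question \ref{q:general}). The symmetric problem is not a perturbation of the planar one. Its reduced equation has singular coefficients of size comparable to $n$, and it has solutions which are much less regular than \eqref{eq:planar} would predict (Theorem \ref{thm:sharp}).

\subsection{Notation}

Throughout, $1<p<2$ and
\[
\kappa:=2-p\in(0,1),\qquad q:=p-1=1-\kappa.
\]
We write $z=(x,y)\in\R^{k}\times\R^{l}=\R^{n}$, where $k\geq1$ and $l\geq2$. We set $t:=|y|$, and
\[
s:=x\quad\text{if }k=1,\qquad s:=|x|\quad\text{if }k\geq2.
\]
A function is \emph{biaxial} if it depends only on $(s,t)$. For $k=1$, this is axial symmetry, and no evenness in $x$ is required.

The ball of radius $r$ about $z$ is $B_{r}(z)$, and $B_{r}:=B_{r}(0)$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm and $A:B:=\tr(AB)$. Subscripts on $u$ denote directional derivatives, and $[\,\cdot\,]_{\gamma;E}$ is the H\"older seminorm on $E$. The letter $C$ stands for positive constants which depend only on $n$ and $p$ and may change from line to line.

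\subsection{Main results}

The first theorem holds on an arbitrary ball, whatever its position relative to the axes.

\begin{theorem}[Second derivative estimate]\label{thm:main}
There exist $\gamma\in(0,1)$ and $C$, depending only on $n$ and $p$, with the following property. If $u$ is biaxial and $p$-harmonic in $B_{1}(z_{0})$ and $\osc u\leq1$, then $u\in C^{2,\gamma}(B_{1/2}(z_{0}))$, and
\begin{equation}\label{eq:main}
[\D^{2}u]_{\gamma;B_{1/2}(z_{0})}\leq C,
\qquad
|\D^{2}u|\leq C|\nabla u|^{\gamma/(1+\gamma)}\quad\text{in }B_{1/2}(z_{0}).
\end{equation}
\end{theorem}

By scaling, every biaxial $p$-harmonic function on an open set is locally of class $C^{2,\gamma}$. The main step is an estimate across the axes.

\begin{theorem}[Estimate across the axes]\label{thm:axis}
There exist $\delta\in(0,1)$ and $C$, depending only on $n$ and $p$, such that every biaxial $p$-harmonic function in $B_{3}$ with $\osc u\leq1$ satisfies
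\begin{equation}\label{eq:axis}
|\nabla_{y}u(z)|\leq C|y|\left(|z|+|\nabla u(0)|^{1/(1+\delta)}\right)^{\delta}
\qquad(z\in B_{1/2}).
\end{equation}
If $k\geq2$, the same bound holds with $x$ in place of $y$.
\end{theorem}

\begin{corollary}[Liouville theorem]\label{cor:liouville}
Let $\delta$ be as in Theorem \ref{thm:axis}, and let $0\leq\gamma<\delta$. A biaxial $p$-harmonic function on $\R^{n}$ with $|u(z)|=O(|z|^{2+\gamma})$ at infinity is affine.
\end{corollary}

Both results fail for $p=2$, as the polynomial $l|x|^{2}-k|y|^{2}$ shows. Their exponents must also deteriorate with the dimension.

\begin{theorem}[No dimension-free exponent]\label{thm:sharp}
Let $k=l\geq10$. There is a bounded biaxial $p$-harmonic function in $B_{1}$ which is not of class $C^{2,\gamma}$ near the origin for any $\gamma>20/n$.
\end{theorem}

\subsection{Exponents}

Let $\gamma_{*}(k,l,p)$ be the supremum of the exponents $\gamma\in(0,1)$ for which every biaxial $p$-harmonic function is locally $C^{2,\gamma}$. Theorems \ref{thm:main} and \ref{thm:sharp} give
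\[
\gamma_{*}(k,l,p)>0\quad\text{for all }k,l,p,
\qquad
\gamma_{*}(k,k,p)\leq\frac{10}{k}\quad\text{for }k\geq10.
\]
The upper bound is uniform in $p$, whereas $s(p)\to\infty$ as $p\downarrow1$. In particular, any estimate with a dimension-free exponent stops at order two, even within the symmetric class.

\subsection{Related works}

\paragraph{The singular range.}
In the plane, the regularity result of \cite{IM} was recently turned into uniform interior estimates of every order below $s(p)$ by Manfredi, Sobral, Teixeira, and Urbano \cite{MSTU}. We use their theorem at points away from the axes. In higher dimensions, solutions with $1<p<2$ belong to $W^{2,2}_{\mathrm{loc}}$ \cite{MW}, and they are of class $C^{1,\alpha}$ for a prescribed $\alpha<1$ when $p$ is close enough to $2$ \cite{PRS}. These results do not give bounded second derivatives.

\paragraph{The degenerate range.}
For $p>2$, the corresponding question concerns the exponent $1/(p-1)$ and is known as the $C^{p'}$-regularity conjecture. Ara\'ujo, Teixeira, and Urbano proved it in the plane \cite{ATU}, Lee and Lee near $p=2$ \cite{LL}, and Oh under axial symmetry \cite{Oh}. Lee and Oh \cite{LO} then gave a computer-assisted proof in full. The sharp exponent for $p$ slightly above $2$ is determined in \cite{Sharp}. Oh's paper is the closest to ours in its setting. It concerns gradient exponents below one, and it works with the ordinary differential equation for homogeneous solutions. Our argument is a maximum principle and does not use homogeneous solutions. The passage from a Liouville theorem to an interior estimate in Section \ref{sec:blowup} is a standard blow-up argument, used for instance in \cite{LO}.

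\paragraph{Two-point methods.}
We estimate the quotient
\begin{equation}\label{eq:quotient}
\frac{\langle\nabla u(z)-\nabla u(\bar z),z-\bar z\rangle}{|z-\bar z|^{2}}
\end{equation}
for the mirror pair $z=(x,y)$, $\bar z=(x,-y)$. Maximum principles for the component of a gradient increment along its chord go back to Andrews and Clutterbuck \cite{AC}. At an extremal pair, stationarity prescribes a whole column of the Hessian. Gw\'o\'zd\'z uses this fact for the Monge--Amp\`ere equation \cite{Gwozdz}, and we use it in the same way (see also \cite{HLT} for related multi-point estimates). Weights which depend on the direction of the gradient appear in the two-point function of Lee and Oh \cite{LO}. The barrier in Section \ref{sec:sharp} is modelled on the function $|x|^{4}-|y|^{4}$ used by De Philippis and Paolini for the Simons cone \cite{DPP}.

\subsection{Proof strategy}

For a biaxial function, we have $\nabla_{y}u=hy$, where $h$ is the quotient \eqref{eq:quotient}. Let $e$ and $f$ be the radial directions in $y$ and $x$. The function $h$ solves a linear equation whose only zeroth-order term comes from differentiating the coefficients of the $p$-Laplacian. At a positive maximum of $h$, stationarity gives $u_{ee}=h$ and $u_{ef}=0$. This term then becomes a nonnegative multiple of
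\[
(2-p)(h-u_{ff}).
\]
The equation determines $u_{ff}$ from the other eigenvalues of the Hessian. If we weight the two blocks of variables by their multiplicities and maximise over both, then $u_{ff}$ is negative. The term therefore has the right sign exactly when $p<2$.

The resulting gain vanishes when the gradient points along $e$. To remove this degeneracy, we add to $\log h$ a small multiple of the squared sine of the angle between $\nabla u$ and $e$. We obtain a gain of order $h^{2}/|\nabla u|^{2}$ in all configurations. It absorbs both a cutoff and the weight $|z|^{-\delta}$, and the latter takes the estimate past order two.

\subsection{Organisation}

Section \ref{sec:smooth} contains the maximum principle for a regularised equation. In Section \ref{sec:approx}, we pass to the limit and prove Theorem \ref{thm:axis}, Corollary \ref{cor:liouville}, and Theorem \ref{thm:main}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Section \ref{sec:open} lists what remains open.

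\section{Maximum principle estimates in the smooth setting}\label{sec:smooth}

\subsection{The smooth setting}

For $\eps\geq0$, we consider the equation
\begin{equation}\label{eq:reg}
\operatorname{div}\bigl(G^{p-2}\nabla u\bigr)=0,
\qquad G:=\bigl(|\nabla u|^{2}+\eps^{2}\bigr)^{1/2}.
\end{equation}
We need the classical interior estimate, which is uniform in $\eps$ \cite{DiBenedetto,Lewis,Tolksdorf}.

\begin{proposition}[Gradient regularity]\label{prop:classical}
There exists $\beta_{0}=\beta_{0}(n,p)\in(0,1)$ such that every bounded weak solution of \eqref{eq:reg} in $B_{R}$ satisfies
\[
\sup_{B_{R/2}}|\nabla u|+R^{\beta_{0}}[\nabla u]_{\beta_{0};B_{R/2}}\leq C\Bigl(R^{-1}\osc_{B_{R}}u+\eps\Bigr).
\]
The solution is smooth on the set where $G>0$.
\end{proposition}

For the rest of this section, we assume the following.
\begin{enumerate}[label=(S\arabic*),leftmargin=3.2em]
\item $\eps>0$, and $u$ is a smooth solution of \eqref{eq:reg} in $B_{2}$.
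\item $u$ is biaxial.
\item $G\leq1$ in $B_{1}$.
\end{enumerate}
We set
\[
H:=\D^{2}u,\qquad\nu:=\frac{\nabla u}{G},\qquad a:=\Id-\kappa\,\nu\otimes\nu.
\]
Since $|\nu|\leq1$, we have $q\,\Id\preceq a\preceq\Id$, and \eqref{eq:reg} reads $a:H=0$.

By symmetry, there are biaxial functions $h$ and, if $k\geq2$, $\tilde h$ such that
\[
\nabla_{y}u=hy,\qquad\nabla_{x}u=\tilde hx.
\]
They are smooth, because $u_{y_{1}}$ is odd in $y_{1}$ and $u_{x_{1}}$ is odd in $x_{1}$. If $k=1$, we set $\tilde h:=0$, and the second identity is not used. The quantity to be estimated is
\[
N:=\max\bigl\{(l-1)|h|,\ (k-1)|\tilde h|\bigr\}.
\]

At a point with $t>0$, let $e:=(0,y/t)$. If $k\geq2$ and $x\neq0$, let $f:=(x/|x|,0)$. Otherwise, let $f$ be any unit vector in $\R^{k}\times\{0\}$. The gradient of every smooth biaxial function lies in the plane spanned by $e$ and $f$. The matrix $H$ preserves this plane. It acts as multiplication by $h$ on the other $l-1$ directions of $\R^{l}$, and by $\tilde h$ on the other $k-1$ directions of $\R^{k}$. Differentiation of $\nabla_{y}u=hy$ gives
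\begin{equation}\label{eq:column}
u_{ee}=h+t\,\partial_{e}h,\qquad u_{ef}=t\,\partial_{f}h,
\end{equation}
and the equation becomes
\begin{equation}\label{eq:trace}
a_{ff}u_{ff}+2a_{ef}u_{ef}+a_{ee}u_{ee}+(k-1)\tilde h+(l-1)h=0.
\end{equation}
Finally, we write
\begin{equation}\label{eq:angles}
\nu=\sigma f+\omega e,\qquad\omega=\frac{ht}{G},\qquad\vartheta:=\sqrt{1-\omega^{2}}\geq|\sigma|.
\end{equation}

\subsection{The linearised operator}

Let
\[
b:=\frac{2\kappa}{G}\bigl(H\nu-\langle H\nu,\nu\rangle\nu\bigr),
\qquad
\cL\varphi:=a:\D^{2}\varphi-\langle b,\nabla\varphi\rangle.
\]
Since $\partial_{i}\nu=G^{-1}(\Id-\nu\otimes\nu)\nabla u_{i}$, differentiation of $a:H=0$ shows that
\begin{equation}\label{eq:linearised}
\cL u_{i}=0\qquad(i=1,\dots,n).
\end{equation}
The vector $b$ lies in the plane spanned by $e$ and $f$, with components
\begin{equation}\label{eq:b}
\begin{aligned}
b_{e}&=\frac{2\kappa}{G}\Bigl[\omega\bigl(\vartheta^{2}u_{ee}-\sigma^{2}u_{ff}\bigr)+\sigma(1-2\omega^{2})u_{ef}\Bigr],\\
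b_{f}&=\frac{2\kappa}{G}\Bigl[\sigma\bigl(u_{ff}-\langle H\nu,\nu\rangle\bigr)+\omega u_{ef}\Bigr].
\end{aligned}
\end{equation}
On $\{t>0\}$, we define
\[
\cM\varphi:=\cL\varphi+\frac2t\langle ae,\nabla\varphi\rangle,
\qquad
F:=\vartheta^{2}=\frac{|\nabla_{x}u|^{2}+\eps^{2}}{G^{2}}\in[0,1].
\]
The function $F$ is the corrector described in the introduction.

\begin{lemma}[Three computations]\label{lem:computations}
At every point where $t>0$ and $h>0$, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item $\cM\log h\geq b_{e}/t-|\nabla\log h|^{2}$.
\item $\cM\log t\geq1/t^{2}-b_{e}/t$.
\item $|\nabla F|\leq4\vartheta\omega|H|/G$, and
\[
\cM F\geq G^{-2}\bigl(2qu_{ff}^{2}-10\vartheta|H|^{2}-8\vartheta h|H|\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We freeze the vector $e$ at the given point. The identity $u_{e}=h\langle z,e\rangle$ holds everywhere, so \eqref{eq:linearised} gives
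\[
0=t\,\cL h+2\langle ae,\nabla h\rangle-hb_{e}
\]
at that point. Thus $\cM h=hb_{e}/t$, and (i) follows from $a\preceq\Id$.

The Hessian of $t$ is $1/t$ times the projection onto the directions of $\R^{l}$ orthogonal to $e$, and $a$ is the identity on these directions. Hence $\cL t=(l-1)/t-b_{e}$ and
\[
\cM\log t=\frac{l-1+a_{ee}}{t^{2}}-\frac{b_{e}}t.
\]
This proves (ii), as $l\geq2$.

For (iii), we write $F=\mathcal F(\nabla u)$, where $\mathcal F(\xi):=(|\xi_{x}|^{2}+\eps^{2})/(|\xi|^{2}+\eps^{2})$. At $\xi=\nabla u$, we have $|\xi_{x}|\leq\vartheta G$ and $|\xi_{y}|=\omega G$. For $v\in\R^{n}$, the quotient rule gives
\[
\D\mathcal F[v]=\frac2{G^{2}}\bigl(\omega^{2}\langle\xi_{x},v_{x}\rangle-\vartheta^{2}\langle\xi_{y},v_{y}\rangle\bigr),
\qquad
\D^{2}\mathcal F[v,v]\geq\frac{2|v_{x}|^{2}-(8\vartheta+2\vartheta^{2})|v|^{2}}{G^{2}}.
\]
The first formula yields the bound on $\nabla F$. By \eqref{eq:linearised}, $\cL F$ is the sum of $\D^{2}\mathcal F[v,v]$ over the columns $v$ of $Ha^{1/2}$. Over these columns,
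\[
\sum|v_{x}|^{2}\geq|a^{1/2}Hf|^{2}\geq qu_{ff}^{2},
\qquad
\sum|v|^{2}\leq|H|^{2}.
\]
The remaining term of $\cM F$ is at most $2|\nabla F|/t\leq8\vartheta h|H|/G^{2}$ in absolute value, because $\omega/t=h/G$.
\end{proof}

\subsection{Coercivity}

We fix $\eta:=q/8$. At a point where $t>0$ and $h>0$, we abbreviate
\[
X:=\frac hG,\qquad Y:=|\nabla\log h|.
\]
The next lemma is the only place where the sign of $2-p$ is decisive.

\begin{lemma}[Coercivity]\label{lem:coercivity}
Suppose that, at a point where $t>0$ and $h>0$,
\begin{equation}\label{eq:dominant}
(k-1)|\tilde h|\leq(l-1+\eta)h.
\end{equation}
Then
\begin{equation}\label{eq:Hbound}
|H|\leq Ch(1+tY).
\end{equation}
If also $tY\leq\eta$, then
\begin{equation}\label{eq:coercive}
\frac{b_{e}}t\geq\frac\kappa2\vartheta^{2}X^{2}-2Y^{2},
\qquad
\cM F\geq\Bigl(\frac{q^{3}}4-C\vartheta^{2}\Bigr)X^{2},
\qquad
|\nabla F|\leq C\vartheta X,
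\end{equation}
and every smooth radial function $\Psi$ satisfies
\begin{equation}\label{eq:MPsi}
|\cM\Psi|\leq C\bigl(|\D^{2}\Psi|+|\nabla\Psi|(\vartheta X+Y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:column},
\begin{equation}\label{eq:column2}
|u_{ee}-h|\leq htY,\qquad|u_{ef}|\leq htY.
\end{equation}
Since $a_{ff}\geq q$, the identity \eqref{eq:trace} and the assumption \eqref{eq:dominant} bound $|u_{ff}|$ by $Ch(1+tY)$. This proves \eqref{eq:Hbound}.

Now let $tY\leq\eta$, so that $|H|\leq Ch$. We use $a_{ee}\geq q$ and $|2a_{ef}|=2\kappa|\sigma\omega|\leq1$ in \eqref{eq:trace} and obtain
\[
a_{ff}u_{ff}\leq-q(1-\eta)h+\eta h+\eta h\leq-\frac q2h.
\]
As $0<a_{ff}\leq1$, it follows that
\begin{equation}\label{eq:uff}
u_{ff}\leq-\frac q2h.
\end{equation}
We may therefore discard the term $-\omega\sigma^{2}u_{ff}\geq0$ in \eqref{eq:b}. With $u_{ee}\geq h/2$, $\omega=tX$, and \eqref{eq:column2}, this gives
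\[
\frac{b_{e}}t\geq\kappa\vartheta^{2}X^{2}-2\kappa\vartheta XY\geq\frac\kappa2\vartheta^{2}X^{2}-2Y^{2}.
\]
By \eqref{eq:uff} and Lemma \ref{lem:computations}(iii), we have $\cM F\geq(q^{3}/2-C\vartheta)X^{2}$ and $|\nabla F|\leq C\vartheta X$. Young's inequality completes the proof of \eqref{eq:coercive}.

It remains to prove \eqref{eq:MPsi}. Since $ht\leq G$, the formulas \eqref{eq:b} and \eqref{eq:column2} show that
\[
|b|\leq\frac CG\bigl(\vartheta|H|+|u_{ef}|\bigr)\leq C(\vartheta X+Y).
\]
Moreover,
\[
\frac2t\langle ae,\nabla\Psi\rangle=2(1-\kappa\omega^{2})\frac{\partial_{e}\Psi}t-2\kappa\sigma X\,\partial_{f}\Psi.
\]
For radial $\Psi$, the number $\partial_{e}\Psi/t$ is an eigenvalue of $\D^{2}\Psi$, and \eqref{eq:MPsi} follows.
\end{proof}

\subsection{The weighted estimate}

\begin{proposition}[Weighted maximum principle]\label{prop:weighted}
Let $\Psi$ be a smooth radial function in $B_{1}$ with $\Psi(z)\to\infty$ as $|z|\to1$, and set
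\[
K:=\bigl(|\nabla\Psi|^{2}+|\D^{2}\Psi|\bigr)^{1/2},
\qquad
M:=\sup_{B_{1}}Ne^{-\Psi}.
\]
If $M>0$, there is a point $z\in B_{1}\setminus\{0\}$ such that
\begin{equation}\label{eq:weighted}
Me^{\Psi(z)}\leq C\,G(z)K(z).
\end{equation}
The constant does not depend on $\eps$ or $\Psi$.
\end{proposition}

\begin{proof}
The number $M$ is finite because $N$ is continuous on $\overline{B_{1}}$. We may replace $u$ by $-u$, and, if $k\geq2$, we may exchange the two blocks of variables. We can thus assume that
\[
M=\sup_{B_{1}}\,(l-1)he^{-\Psi}.
\]
Let $\mu>0$ be small, depending only on $n$ and $p$, as specified below. We choose a point $z'$ with $t(z')>0$ at which $(l-1)he^{-\Psi}\geq Me^{-\mu/2}$. We then choose $\tau>0$ so small that $\tau\log t(z')\geq-\mu/2$ and $\tau\leq\mu$. On the open set $\{z\in B_{1}:t>0,\ h>0\}$, we consider
\[
Z:=\log h+\mu F+\tau\log t-\Psi.
\]
The four summands are bounded above, and $Z\to-\infty$ at the boundary of this set. Hence $Z$ attains its maximum at an interior point $z$. All quantities below are evaluated there.

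\textit{Comparison of the two blocks.}
We have
\[
\log\frac M{l-1}-\mu\leq Z(z')\leq Z(z)\leq\log h+\mu-\Psi,
\]
so that
\begin{equation}\label{eq:nearsup}
N\leq Me^{\Psi}\leq e^{2\mu}(l-1)h.
\end{equation}
For small $\mu$, this implies \eqref{eq:dominant}. It also reduces \eqref{eq:weighted} to the inequality $X\leq CK$. Note that $X=\omega/t\leq1/t$. If $t|\nabla\Psi|>\eta/4$, then $X\leq4K/\eta$, and we are done. From now on, we assume that $t|\nabla\Psi|\leq\eta/4$.

\textit{First-order conditions.}
The identity $\nabla Z=0$ reads
\begin{equation}\label{eq:first}
\nabla\log h=\nabla\Psi-\mu\nabla F-\frac\tau te.
\end{equation}
By Lemma \ref{lem:computations}(iii), the inequality $ht\leq G$, and \eqref{eq:Hbound}, we have $t|\nabla F|\leq4|H|/h\leq C(1+tY)$. Therefore,
\[
tY\leq\frac\eta4+C\mu(1+tY)+\mu.
\]
For small $\mu$, this gives $tY\leq\eta$, so all conclusions of Lemma \ref{lem:coercivity} are available. A second use of \eqref{eq:first} yields
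\begin{equation}\label{eq:Y}
Y\leq K+C\mu\vartheta X+\frac\tau t.
\end{equation}

\textit{Second-order conditions.}
At the maximum, $\cM Z=a:\D^{2}Z\leq0$. We add the inequalities of Lemma \ref{lem:computations}(i),(ii) and insert \eqref{eq:coercive} and \eqref{eq:MPsi}. For $\tau\leq1/2$, the result is
\begin{align*}
0&\geq(1-\tau)\frac{b_{e}}t-Y^{2}+\frac\tau{t^{2}}+\mu\,\cM F-\cM\Psi\\
&\geq\frac\kappa4\vartheta^{2}X^{2}-3Y^{2}+\frac\tau{t^{2}}
+\mu\Bigl(\frac{q^{3}}4-C\vartheta^{2}\Bigr)X^{2}-C\bigl(K^{2}+K\vartheta X+KY\bigr).
\end{align*}
By Young's inequality and \eqref{eq:Y},
\[
0\geq\Bigl(\frac\kappa8-C\mu\Bigr)\vartheta^{2}X^{2}+\frac{\tau(1-C\tau)}{t^{2}}+\frac{\mu q^{3}}4X^{2}-CK^{2}.
\]

\textit{Conclusion.}
None of the constants above depends on $\mu$ or $\tau$. We fix $\mu$ so small that the earlier requirements hold and the first two terms are nonnegative. It follows that $X\leq CK$, as required.
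\end{proof}

\subsection{The profile estimate}

To exploit \eqref{eq:weighted} near the origin, we need to control the whole gradient by $N$.

\begin{lemma}[Recovering the gradient]\label{lem:gradient}
Let $0<r<1/2$, and suppose that $N\leq M'$ in $B_{2r}$. Then $G\leq C(G(0)+M'r)$ in $\overline{B_{r}}$.
\end{lemma}

\begin{proof}
If $k\geq2$, then $|\nabla u(z)|\leq M'|z|$, and the claim follows from $\eps\leq G(0)$.

Let $k=1$. On the axis $y=0$, the equation reads $(1-\kappa|\nu|^{2})u_{xx}+lh=0$, so $|u_{xx}|\leq lM'/q$ there. We also have $|u(x,y)-u(x,0)|\leq M'|y|^{2}/2$ in $B_{2r}$. Together, these bounds give
\[
\osc_{B_{2r}}u\leq4r|\nabla u(0)|+CM'r^{2}.
\]
We conclude by Proposition \ref{prop:classical}.
\end{proof}

\begin{proposition}[Profile estimate]\label{prop:profile}
There exists $\delta=\delta(n,p)\in(0,1)$ such that
\[
N(z)\leq C\left(|z|+G(0)^{1/(1+\delta)}\right)^{\delta}\qquad(z\in B_{1/2}).
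\]
\end{proposition}

\begin{proof}
For $\delta\in(0,1)$, we set
\[
r_{0}:=G(0)^{1/(1+\delta)}\in(0,1],\qquad\rho(z):=(r_{0}^{2}+|z|^{2})^{1/2}.
\]
Let $\zeta$ be a smooth radial function on $\overline{B_{1}}$ with $\zeta=1$ in $B_{1/2}$, $0<\zeta\leq1$ in $B_{1}$, and $\zeta=0$ on $\partial B_{1}$. We apply Proposition \ref{prop:weighted} with $\Psi:=\delta\log\rho-\log\zeta$. For this weight,
\[
K\leq\frac{C\sqrt\delta}\rho\quad\text{in }B_{1/2},
\qquad
K\leq C\Bigl(\frac1\rho+\frac1\zeta\Bigr)\quad\text{in }B_{1},
\]
with constants independent of $\delta$ and $r_{0}$. It suffices to show that $M=\sup\zeta N\rho^{-\delta}$ is at most $C$. We may assume that $M>0$, and we let $z$ be the point in \eqref{eq:weighted}.

If $|z|\geq1/8$, then $\rho(z)\geq1/8$. By (S3), the inequality \eqref{eq:weighted} gives $M\leq C$.

Suppose that $0<|z|<1/8$. In $B_{2|z|}$, we have $\zeta=1$ and $N\leq2M\rho(z)^{\delta}$. Lemma \ref{lem:gradient} therefore yields
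\[
G(z)\leq C\bigl(r_{0}^{1+\delta}+M\rho(z)^{\delta}|z|\bigr)\leq C(1+M)\rho(z)^{1+\delta}.
\]
We insert this into \eqref{eq:weighted} and cancel $\rho(z)^{\delta}$, which leaves $M\leq C\sqrt\delta\,(1+M)$. If we fix $\delta$ so that $C\sqrt\delta\leq1/2$, then $M\leq1$.
\end{proof}

\section{Approximation and proofs of the main theorems}\label{sec:approx}

\subsection{Removing the regularisation}

\begin{proof}[Proof of Theorem \ref{thm:axis}]
After multiplying $u$ by a constant, we may assume that $\osc u\leq c_{0}$, where $c_{0}=c_{0}(n,p)>0$ is small. For $0<\eps\leq c_{0}$, let $u_{\eps}$ minimise $\int_{B_{2}}(|\nabla v|^{2}+\eps^{2})^{p/2}$ among the functions $v\in u+W^{1,p}_{0}(B_{2})$. The minimiser is unique, so it inherits the symmetries of $u$ and is biaxial. By the maximum principle, $\osc u_{\eps}\leq c_{0}$. Proposition \ref{prop:classical} shows that (S1)--(S3) hold if $c_{0}$ is small enough. It also shows that the family $(u_{\eps})$ is precompact in $C^{1}_{\mathrm{loc}}(B_{2})$.

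Since $|\xi|^{p}\leq(|\xi|^{2}+\eps^{2})^{p/2}\leq|\xi|^{p}+\eps^{p}$, the family is bounded in $W^{1,p}(B_{2})$, and every weak limit as $\eps\downarrow0$ minimises $\int_{B_{2}}|\nabla v|^{p}$ with the boundary values of $u$. Hence $u_{\eps}\to u$ in $C^{1}_{\mathrm{loc}}(B_{2})$. For $u_{\eps}$, we have $|\nabla_{y}u_{\eps}|\leq N|y|$, and also $|\nabla_{x}u_{\eps}|\leq N|x|$ if $k\geq2$. The theorem follows from Proposition \ref{prop:profile} in the limit $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:liouville}]
There is a constant $A$ such that, for every $R\geq1$, the function $u_{R}(z):=u(Rz)/(AR^{2+\gamma})$ has oscillation at most one in $B_{3}$. We fix $z\in\R^{n}$ and apply \eqref{eq:axis} to $u_{R}$ at $z/R$, with $R$ large. This gives
\[
|\nabla_{y}u(z)|\leq CA|y|R^{\gamma}\left(\frac{|z|}R+\Bigl(\frac{|\nabla u(0)|}{AR^{1+\gamma}}\Bigr)^{1/(1+\delta)}\right)^{\delta}.
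\]
The right-hand side is $O(R^{\gamma-\delta})+O(R^{(\gamma-\delta)/(1+\delta)})$, so $\nabla_{y}u=0$. If $k\geq2$, then $\nabla_{x}u=0$ in the same way. If $k=1$, then $u$ is a $p$-harmonic function of one variable, and so it is affine.
\end{proof}

\subsection{Growth near small gradients}\label{sec:blowup}

When we magnify a biaxial function about an arbitrary point, the axes may move to infinity. We therefore enlarge the class. A $p$-harmonic function $u$ on a ball, or on $\R^{n}$, belongs to $\cC$ if there are nonzero pairs $(\lambda,v)\in\R\times\R^{k}$ and $(\lambda',v')\in\R\times\R^{l}$ such that
\begin{equation}\label{eq:class}
\nabla_{x}u\wedge(\lambda x+v)=0,\qquad\nabla_{y}u\wedge(\lambda'y+v')=0.
\end{equation}
The first condition is void if $k=1$. Biaxial solutions belong to $\cC$. The class is invariant under translations, dilations, multiplication by constants, and addition of constants. Since the pairs may be normalised to unit length, it is also closed under $C^{1}_{\mathrm{loc}}$ convergence.

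We use the following case of the theorem of \cite{MSTU}, which applies because $s(p)>2$.

\begin{proposition}[Planar estimate]\label{prop:planar}
For $1<p<2$, there exist $\beta\in(0,1)$ and $C$, depending only on $p$, such that every bounded $p$-harmonic function in $B_{1}\subset\R^{2}$ satisfies $\|u\|_{C^{2,\beta}(B_{1/2})}\leq C\|u\|_{L^{\infty}(B_{1})}$.
\end{proposition}

We now fix $\gamma>0$ which is smaller than $\beta$ and smaller than the exponents $\delta$ of Theorem \ref{thm:axis} in all dimensions $3,\dots,n$.

\begin{lemma}[Entire solutions]\label{lem:entire}
Let $u\in\cC$ be defined on $\R^{n}$, with $\nabla u(0)=0$ and $|\nabla u(z)|=O(|z|^{1+\gamma})$ at infinity. Then $u$ is constant.
\end{lemma}

\begin{proof}
If $k\geq2$ and $\lambda\neq0$, the first condition in \eqref{eq:class} says that $u$ is radial in $x$ about $-v/\lambda$. Otherwise, $u$ depends on $x$ through a single linear coordinate. The same alternative holds for $y$. We delete the variables on which $u$ does not depend, which preserves $p$-harmonicity.

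If at least one block is radial, then a translate of $u$ is biaxial in a space of dimension between $3$ and $n$, possibly after an exchange of the blocks. By Corollary \ref{cor:liouville}, $u$ is affine, and hence constant.

In the remaining case, $u$ is an entire planar solution. The rescaled form of Proposition \ref{prop:planar} gives $[\D^{2}u]_{\beta;B_{R/2}}=O(R^{\gamma-\beta})$, so $\D^{2}u$ is a constant matrix $H$ and $\nabla u(z)=Hz$. If $\lambda_{i}\neq0$ is an eigenvalue of $H$, the equation along the corresponding eigenvector gives $\tr H=\kappa\lambda_{i}$. With exactly one nonzero eigenvalue, this forces $\kappa=1$. With two, they must be equal, and then $\kappa=2$. Both conclusions are false, so $H=0$.
\end{proof}

\begin{proposition}[Growth of the gradient]\label{prop:growth}
Let $u\in\cC$ be defined in $B_{1}$, with $|\nabla u|\leq1$. Then
\[
\sup_{B_{r}}|\nabla u|\leq C\bigl(|\nabla u(0)|+r^{1+\gamma}\bigr)\qquad(0<r\leq1).
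\]
\end{proposition}

\begin{proof}
Suppose that no such constant exists. Then there are functions $u_{j}$ as in the statement and radii $r_{j}$ such that $m_{j}(r):=\sup_{B_{r}}|\nabla u_{j}|$ satisfies
\[
m_{j}(r_{j})>j\bigl(|\nabla u_{j}(0)|+r_{j}^{1+\gamma}\bigr).
\]
Let $R_{j}$ maximise the continuous function $m_{j}(r)/r^{1+\gamma}$ on $[r_{j},1]$. The maximum exceeds $j$ and $m_{j}\leq1$, so $R_{j}\to0$. The functions
\[
w_{j}(z):=\frac{u_{j}(R_{j}z)-u_{j}(0)}{R_{j}m_{j}(R_{j})}
\]
belong to $\cC$, and
\[
|\nabla w_{j}(0)|\leq\frac1j,\qquad\sup_{B_{1}}|\nabla w_{j}|=1,\qquad
\sup_{B_{R}}|\nabla w_{j}|\leq R^{1+\gamma}\quad(1\leq R\leq1/R_{j}).
\]
By Proposition \ref{prop:classical}, a subsequence converges in $C^{1}_{\mathrm{loc}}(\R^{n})$. The limit satisfies the hypotheses of Lemma \ref{lem:entire} and is not constant, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

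\begin{proof}
By Proposition \ref{prop:classical}, we may divide $u$ by a constant and assume that $|\nabla u|\leq1$ in $B_{3/4}(z_{0})$. For $z\in B_{1/2}(z_{0})$, we set
\[
g(z):=|\nabla u(z)|,\qquad r(z):=\tfrac14g(z)^{1/(1+\gamma)}.
\]
The rescaled form of Proposition \ref{prop:growth} gives
\begin{equation}\label{eq:growth}
\sup_{B_{r}(z)}|\nabla u|\leq C\bigl(g(z)+r^{1+\gamma}\bigr)\qquad(0<r\leq1/4).
\end{equation}
If $g(z)=0$, this shows that $\nabla u$ is differentiable at $z$ and $\D^{2}u(z)=0$.

Let $g(z)>0$. By \eqref{eq:growth}, we have $|\nabla u|\leq Cg(z)$ in $B_{r(z)}(z)$. Proposition \ref{prop:classical} then provides $\theta=\theta(n,p)\in(0,1/4)$ such that
\[
|\nabla u-\nabla u(z)|\leq\tfrac12g(z)\quad\text{in }B_{2\theta r(z)}(z).
\]
In this ball, $u$ solves the uniformly elliptic equation $(\Id-\kappa\,\nu\otimes\nu):\D^{2}u=0$ with $\nu=\nabla u/|\nabla u|$. After rescaling to the unit ball, its coefficients are bounded in $C^{\beta_{0}}$. Two applications of the interior Schauder estimates give
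\begin{equation}\label{eq:schauder}
|\D^{2}u(z)|\leq C\frac{g(z)}{r(z)}\leq Cr(z)^{\gamma},
\qquad
[\D^{2}u]_{\gamma;B_{\theta r(z)}(z)}\leq C\frac{g(z)}{r(z)^{1+\gamma}}\leq C.
\end{equation}
The first bound is the pointwise estimate in \eqref{eq:main}, and it also holds at critical points.

Finally, let $z,z'\in B_{1/2}(z_{0})$ with $g(z')\leq g(z)$. If $|z-z'|<\theta r(z)$, we use the second bound in \eqref{eq:schauder}. Otherwise, the first bound gives
\[
|\D^{2}u(z)-\D^{2}u(z')|\leq Cr(z)^{\gamma}\leq C|z-z'|^{\gamma}.
\]
Thus $\D^{2}u$ exists everywhere and is H\"older continuous, with the required seminorm.
\end{proof}

\section{Sharpness in high dimensions}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $m:=10/k=20/n\in(0,1]$, and consider
\[
v:=s^{2+m}-t^{2+m}.
\]
This function is of class $C^{2}$, and its only critical point is the origin. In the cone $\Gamma:=\{t<s\}$, we write $r:=t/s\in[0,1)$ and $\nu:=\nabla v/|\nabla v|$. Then
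\[
\Delta v=(2+m)(k+m)s^{m}(1-r^{m}),
\qquad
\langle\D^{2}v\,\nu,\nu\rangle=(2+m)(1+m)s^{m}\frac{1-r^{3m+2}}{1+r^{2m+2}}.
\]
Since $0<m\leq1$, we have $1-r^{m}\geq m(1-r)$ and $1-r^{3m+2}\leq5(1-r)$. It follows that
\[
\Delta v-\kappa\langle\D^{2}v\,\nu,\nu\rangle\geq(2+m)s^{m}(km-10)(1-r)=0.
\]
Thus $v$ is $p$-subharmonic in $\Gamma$.

Let $u$ be the $p$-harmonic function in $B_{1}$ with boundary values $v$. By uniqueness, $u$ is biaxial and $u(y,x)=-u(x,y)$, so $u=0$ on $\{s=t\}$. The comparison principle in $\Gamma\cap B_{1}$ gives $u\geq v$ there. In particular,
\[
u(x,0)\geq|x|^{2+m}\qquad(|x|<1).
\]
By symmetry, $u(0)=0$ and $\nabla u(0)=0$, and Theorem \ref{thm:main} shows that $\D^{2}u(0)=0$. If $u$ were of class $C^{2,\gamma}$ near the origin, we would have $|u(z)|\leq C'|z|^{2+\gamma}$ for some $C'$. This is impossible for $\gamma>m$.
\end{proof}

\section{Optimality and open questions}\label{sec:open}

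\begin{question}\label{q:general}
Let $n\geq3$. Is every $p$-harmonic function in a domain of $\R^{n}$ of class $C^{2}$, for every $1<p<2$?
\end{question}

\begin{question}
For fixed $1<p<2$, is $\gamma_{*}(k,l,p)$ bounded below by a positive multiple of $1/n$?
\end{question}

\begin{remark}[The role of symmetry]
The maximum principle uses symmetry in two ways. First, the two points in \eqref{eq:quotient} are mirror images, so their linearised operators are mirror images as well, and the two-point problem reduces to a single equation for $h$. Second, once stationarity has fixed the column \eqref{eq:column} and the two blocks have been compared, only the entry $u_{ff}$ of the Hessian is unknown. The equation then forces the sign \eqref{eq:uff}. With two or more unconstrained directions, the equation controls only a trace, and this step is lost.
\end{remark}

\section*{AI disclosure}

This paper was written by an AI system. The proofs use no numerical computation.

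\end{document}
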